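\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\B}{{\mathcal B}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\tr}{tr}

\title[The Bergman projection under a Monge-Amp\`ere condition]
{Boundedness of the Bergman projection on generalized Fock-Sobolev spaces
under a Monge-Amp\`ere condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In this paper we remove the comparability of the Levi eigenvalues from the
$L^p$ theory of the Bergman projection on generalized Fock spaces. Let
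$\varphi$ be a plurisubharmonic weight on $\C^n$ whose growth and Monge-Amp\`ere
density are comparable to those of $|z|^{2\ell}$, $\ell\ge1$, and which satisfies a
mild H\"older condition. We prove that its Bergman projection is bounded on the
associated weighted $L^p$-spaces for all $1\le p\le\infty$. This will follow from two
results: an extension to $\C^n$ of Christ's theory of doubling weights, in which
K\"ahler metrics with Ricci curvature bounded below replace the radius function,
and a construction of such metrics from the Monge-Amp\`ere condition.
\end{abstract}
\maketitle

\section{Introduction}

Let $dV$ denote the Lebesgue measure on $\C^n$, and let $|E|$ be the measure of a
set $E$. Let $\varphi$ be a continuous plurisubharmonic (psh) function on $\C^n$.
For $1\le p\le\infty$ and $\rho\in\R$, let $L^p_{\varphi,\rho}$ be the space of
measurable functions $f$ with
\[
\|f\|_{L^p_{\varphi,\rho}}:=
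\bigl\|f(z)(1+|z|)^\rho e^{-\varphi(z)/2}\bigr\|_{L^p(dV)}<\infty .
\]
The entire functions in $L^p_{\varphi,\rho}$ form the generalized Fock-Sobolev space
$F^p_{\varphi,\rho}$. We drop the index $\rho$ when it is $0$. The Bergman projection
is the orthogonal projection of $L^2_\varphi$ onto $F^2_\varphi$,
\[
P_\varphi f(z)=\int_{\C^n}f(w)K_\varphi(z,w)e^{-\varphi(w)}\,dV(w),
\]
and the same formula defines it on the other spaces.

For $\varphi=\alpha|z|^{2\ell}$ the boundedness of $P_\varphi$ was studied by
Bommier-Hato, Engli\v{s} and Youssfi \cite{BEY} and by Cascante, F\`abrega and
Pascuas \cite{CFP}. Both papers rely on an explicit formula for the kernel. For
weights without a special structure (such as being radial, decoupled or convex),
$P_\varphi$ is known to be bounded on all the spaces $L^p_\varphi$ in the following
cases:
\begin{enumerate}
\item $n=1$ and $\Delta\varphi$ is a doubling measure. This theory is due to Christ
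\cite{Christ}; see also \cite{MMO,MO,OP}.
\item The eigenvalues of the Levi matrix $(\varphi_{j\bar k})$ lie between two
positive constants \cite{Delin,Lindholm,SV}.
\item After a bounded perturbation of $\varphi$, all the eigenvalues are comparable
to the inverse square of a single radius function, and the Monge-Amp\`ere measure is
doubling. This is a recent theorem of Liu, Wang and Zeng \cite{LWZ}, preceded by the
kernel estimates of Dall'Ara \cite{DallAra}.
\end{enumerate}
In all these cases the geometry of the weight is isotropic. The natural substitute for
$\Delta\varphi$ in several variables is the Monge-Amp\`ere measure, which controls only
the product of the eigenvalues. The difficulty caused by non-comparable eigenvalues
goes back to \cite{Christ}, and it is discussed in the introductions of
\cite{DallAra,LWZ}. The aim of this work is to overcome it.

We write $\MA(\varphi)=\det(\varphi_{j\bar k})$, understood in the sense of Bedford and
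Taylor if $\varphi$ is not smooth. For $\ell\ge1$, let $\W_\ell$ be the class of psh
functions $\varphi:\C^n\to[0,\infty)$ such that, for some $\Lambda,M\ge1$,
\begin{gather}
\Lambda^{-1}(1+|z|)^{2\ell}\le1+\varphi(z)\le\Lambda(1+|z|)^{2\ell},\tag{W1}\\
\Lambda^{-1}|z|^{2n(\ell-1)}\le\MA(\varphi)\le\Lambda(1+|z|)^{2n(\ell-1)},\tag{W2}\\
|\varphi(z)-\varphi(w)|\le M(1+|z|)^M|z-w|^{1/M}\qquad(|z-w|\le1).\tag{W3}
\end{gather}
The main result of the paper reads as follows.

\begin{thm}\label{thm:main}
Let $\ell\ge1$, $\varphi\in\W_\ell$ and $\rho\in\R$. For $1\le p\le\infty$, $P_\varphi$
is a bounded projection from $L^p_{\varphi,\rho}$ onto $F^p_{\varphi,\rho}$. Its norm is
bounded in terms of $n$, $\ell$, $\rho$ and $\Lambda$ only.
\end{thm}

The constant $\Lambda$ may be arbitrarily large, and (W3) plays only a qualitative role.
Already $\W_1$ contains smooth weights with $\MA(\varphi)\simeq1$ which are not bounded
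perturbations of any weight with comparable eigenvalues (Remark \ref{rem:examples}).

As a consequence, the description of the range of the projection found in \cite{CFP}
holds without radial symmetry or smoothness.

\begin{cor}\label{cor:main}
Let $\ell\ge1$, $\varphi\in\W_\ell$ and $\rho\in\R$.
\begin{enumerate}
\item For $1\le p<\infty$, the pairing of $L^2_\varphi$ identifies the dual of
$F^p_{\varphi,\rho}$ with $F^{p'}_{\varphi,-\rho}$.
\item If $\varphi(\lambda z)=|\lambda|^{2\ell}\varphi(z)$ for all $\lambda\in\C$, then for
$1\le p\le\infty$ and $0<\beta<2\alpha$ the operator $P_{\alpha\varphi}$ maps
$L^p_{\beta\varphi,\rho}$ boundedly onto $F^p_{\kappa\varphi,\rho}$, where
$\kappa=\alpha^2/(2\alpha-\beta)$.
\end{enumerate}
\end{cor}

We derive Theorem \ref{thm:main} from a more general result. Write $f\in\PSH_A$ if there
is a psh function $g$ on $\C^n$ with $|f-g|\le A$. We say that a continuous psh function
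$\varphi$ is a \emph{doubling weight}, with constant $\Lambda\ge1$, if for every $t\ge1$
there is a smooth strictly psh function $u_t$ on $\C^n$ such that the K\"ahler metric
$\omega_t=dd^cu_t$ and its distance $d_t$ satisfy:
\begin{enumerate}
\item[(D1)] $\omega_t$ is complete and $\Ric\omega_t\ge-\omega_t$.
\item[(D2)] $\Lambda u_t-\varphi/t$ and $\Lambda\varphi/t-u_t$ belong to $\PSH_\Lambda$.
\item[(D3)] $\MA(u_t)(z)\le\Lambda\MA(u_t)(w)$ whenever $d_t(z,w)\le1$.
\end{enumerate}
Condition (D2) says that $dd^c\varphi/t$ and $\omega_t$ are comparable up to bounded
potentials. For $n=1$ Christ's weights are doubling in this sense: take for $\omega_t$ a
large multiple of $\tau_t^{-2}\,dd^c|z|^2$, where $\tau_t$ is a smoothed radius function of
$\varphi/t$, and use \cite[Theorem 14]{MMO}. Unlike the classes with comparable eigenvalues,
this class is closed under sums $\varphi(z)+\psi(w)$ in separate variables.

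\begin{thm}\label{thm:doubling}
Let $\varphi$ be a doubling weight. Put $d=d_1$ and $B(z,r)=\{w:d(z,w)\le r\}$. There are
$c,C,N>0$, depending only on $n$ and $\Lambda$, such that:
\begin{enumerate}
\item\label{it:growth} $|B(z,r)|\le Cr^N|B(z,1)|$ for $z\in\C^n$ and $r\ge1$.
\item\label{it:kernel} For $z,w\in\C^n$,
\[
|K_\varphi(z,w)|\,e^{-\frac{\varphi(z)+\varphi(w)}2}\le
\frac{C\,e^{-c\,d(z,w)}}{|B(z,1)|^{1/2}\,|B(w,1)|^{1/2}}.
\]
\item\label{it:proj} Let $m>0$ be measurable and satisfy $m(z)\le A(1+d(z,w))^Am(w)$ for all
$z,w$. For $1\le p\le\infty$, $P_\varphi$ is a projection from
$\{f:fme^{-\varphi/2}\in L^p(dV)\}$ onto its subspace of entire functions, with norm bounded
in terms of $n$, $\Lambda$ and $A$.
\end{enumerate}
\end{thm}

For smooth weights whose curvature is pointwise comparable to the metric, estimates such as
\eqref{it:kernel} are due to Berger, Dall'Ara and Son \cite{BDS}. By themselves they do not give
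\eqref{it:proj}, because a lower Ricci bound allows the balls to grow exponentially, and faster
than the kernel decays. So the hardest assertion is \eqref{it:growth}. To prove it we show that,
under a lower Ricci bound alone, every Lipschitz function is at bounded distance from a quasi-psh
function. We then couple two Markov chains that run through the metrics $\omega_t$.

For $\varphi\in\W_\ell$ the metrics $\omega_t$ come from a Monge-Amp\`ere regularization of the
kind used by Berman \cite{Berman}. The closest work on the geometric side is that of Tian and
Zheng \cite{TZ} on the linearized Monge-Amp\`ere equation (see also the work of Chen, Cheng and Xu
quoted there). On a compact manifold, for potentials with density between two positive constants,
they use the same regularization, construct distance barriers from weighted Bergman densities, and
prove ball comparisons analogous to Lemma \ref{lem:scales} by composing heat averages at dyadic
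scales. Our barriers are obtained differently and need no hypothesis on the density, which is what
allows us to treat all doubling weights. No result of \cite{TZ} is used. We do not prove lower bounds
for $K_\varphi$, and we do not extend to $\W_\ell$ the embedding theorem of \cite{CFP}.

The plan of the paper is the following. Section \ref{sec:Ricci} contains the construction of
quasi-psh functions. Theorem \ref{thm:doubling} is proved in Section \ref{sec:doubling}, and
Theorem \ref{thm:main} and its corollary in Section \ref{sec:main}.

{\bf Notations:}
We put $dd^c=i\partial\bar\partial$. If $\omega$ is a K\"ahler form, then
$\Ric\omega=-dd^c\log\omega^n$ and $\Delta=\tr_\omega dd^c$. The Riemannian metric is normalized so
that $\Delta$ is its Laplace-Beltrami operator. Then $|\nabla f|=|\bar\partial f|_\omega$ for real $f$.
Balls are closed, and $V(x,r)=\int_{B(x,r)}\omega^n$. A function $f$ is $a\omega$-psh if $f+au$ is psh
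for every local potential $u$ of $\omega$. The exponent conjugate to $p$ is $p'$. We write $X\lesssim Y$
for $X\le CY$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. Unless otherwise indicated, the constants depend
only on $n$ in Section \ref{sec:Ricci}, on $n,\Lambda$ in Section \ref{sec:doubling}, and on
$n,\ell,\Lambda$ in Section \ref{sec:main}.

\section{Plurisubharmonic functions under a lower Ricci bound}\label{sec:Ricci}

\subsection{Some known results}\label{sub:known}\quad\par

Let $(X,\omega)$ be a complete K\"ahler manifold of dimension $n$ with $\Ric\omega\ge-\varepsilon\omega$,
where $0<\varepsilon\le1$. A general reference for the following facts is \cite{Li}. By the Bishop-Gromov
theorem, concentric balls of fixed radii have comparable volumes, and
\begin{equation}\label{eq:BG}
V(x,r)\le Cr^{2n}e^{C\sqrt\varepsilon\,r}\,V(x,1)\qquad(r\ge1).
\end{equation}
If $\log f$ is $a\omega$-psh, then $\Delta f\ge-naf$. The mean value inequality of Li and Schoen \cite{LS},
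applied to $f(x)\cosh(\sqrt{na}\,\tau)$ on $X\times\R$, gives
\begin{equation}\label{eq:LS}
f(x)\le\frac{C(n,a)}{V(x,1)}\int_{B(x,1)}f\,\omega^n.
\end{equation}
By Li and Yau \cite{LY}, every positive solution of $\partial_\tau h=\Delta h$, $\tau>0$, satisfies
\begin{equation}\label{eq:LY}
\frac{|\nabla h|^2}{h^2}\le2\,\frac{\Delta h}h+C\Bigl(1+\frac1\tau\Bigr).
\end{equation}
The heat kernel $p_\tau(x,\cdot)$ has integral one, and for $T^{-1}\le\tau\le T$,
\begin{equation}\label{eq:Gauss}
C_T^{-1}e^{-C_Td(x,y)^2}\le V(x,1)\,p_\tau(x,y)\le C_Te^{-d(x,y)^2/C_T}.
\end{equation}
We also have $\|\nabla e^{\tau\Delta}g\|_\infty\lesssim(1+\tau^{-1/2})\|g\|_\infty$; see
\cite[Section 4.7]{BGL}.

We say that $\omega$ has \emph{bounded geometry} if every point is the center of a holomorphic coordinate
ball of fixed radius in which $\omega$ is uniformly equivalent to the Euclidean metric and has uniformly
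bounded derivatives of each order. In that case $\B$ denotes the space of real functions which are bounded
together with their covariant derivatives of each order. These bounds will never enter our estimates.

\begin{thm}[Cheng and Yau {\cite[Section 4]{CY}}]\label{thm:CY}
Let $\omega$ be complete and of bounded geometry, $f\in\B$ and $A>0$. There is a unique $w\in\B$ such that
$\omega+dd^cw$ is uniformly equivalent to $\omega$ and
\[
(\omega+dd^cw)^n=e^{A(w-f)}\omega^n .
\]
Moreover, $\inf f\le w\le\sup f$.
\end{thm}

The new metric again has bounded geometry. By the implicit function theorem, $w$ depends smoothly on $f$ in
every H\"older space $C^{k,1/2}$.

\subsection{The resolvent}\quad\par

The operator $R=(1-\Delta)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\Delta}\,d\tau$ is given by probability measures
$R(x,\cdot)$. If $f$ is smooth and $f$ and $\Delta f$ are bounded, then $R(f-\Delta f)=f$. Let $\sigma_x$ be
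the restriction of $\omega^n/V(x,1)$ to $B(x,1)$.

\begin{lem}\label{lem:R}
Let $\omega$ be complete with $\Ric\omega\ge-\omega$.
\begin{enumerate}
\item\label{R1} For every $D>0$ there is $c(D)>0$ such that $R(y,\cdot)\ge c(D)\,\sigma_x$ if $d(x,y)\le D$.
\item\label{R2} For every $\epsilon>0$ there are $D,\gamma>0$ such that $Rh(x)\le\epsilon$ whenever
$0\le h\le1$ and $\int_{B(x,D)}h^2\omega^n\le\gamma V(x,1)$.
\item\label{R3} If $f$ is $a\omega$-psh and bounded above, then $Rf\ge f-na$.
\item\label{R4} If $\omega$ has bounded geometry and $g\in\B$, then
$R\bigl(|dd^cRg|^2\bigr)\lesssim\|g\|_\infty^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \eqref{R1} follows from the lower bound in \eqref{eq:Gauss} and \eqref{eq:BG}. For \eqref{R2}, the times
$\tau\notin[T^{-1},T]$ contribute at most $T^{-1}+e^{-T}$. For the other times we use the upper bound in
\eqref{eq:Gauss}, together with \eqref{eq:BG} outside $B(x,D)$ and the Cauchy-Schwarz inequality inside. In
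\eqref{R3} we have $\Delta f\ge-na$. Since the heat semigroup preserves mass, $e^{\tau\Delta}f\ge f-na\tau$, and
we integrate in $\tau$.

To prove \eqref{R4}, apply \eqref{eq:LY} to $p=p_\tau(x,\cdot)$, multiply by $\chi^2p$, where $\chi$ is a
Lipschitz cutoff, and integrate. Since
\[
2\int\chi^2\Delta p\le\frac12\int\chi^2\frac{|\nabla p|^2}p+8\int|\nabla\chi|^2p,
\]
letting $\chi\to1$ gives $\int|\nabla p|^2/p\lesssim1+1/\tau$. Hence $\int|\nabla p|\lesssim1+\tau^{-1/2}$,
and so $|R(\operatorname{div}Y)|\lesssim\|Y\|_\infty$ for every bounded vector field $Y$ with bounded divergence.

Assume $\|g\|_\infty=1$ and let $f=Rg$, which is in $\B$ by the Schauder estimates. Then $|\Delta f|\le2$ and
$|\nabla f|\lesssim1$. Bochner's formula gives
\[
|\nabla^2f|^2\le\tfrac12\Delta|\nabla f|^2-\operatorname{div}(\Delta f\,\nabla f)+(\Delta f)^2+|\nabla f|^2 .
\]
The image under $R$ of each term on the right is bounded by a constant; for the first one use
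$R\Delta|\nabla f|^2=R|\nabla f|^2-|\nabla f|^2$. Finally, $|dd^cf|\lesssim|\nabla^2f|$ because $\omega$ is K\"ahler.
\end{proof}

\subsection{Approximation of Lipschitz functions}\quad\par

The next result is the key tool of the paper.

\begin{prop}\label{prop:Lip}
There is $C_0=C_0(n)\ge1$ with the following property. If $\omega=dd^cu$ is a complete K\"ahler metric on $\C^n$
with $\Ric\omega\ge-\omega$, and $\theta$ is a real $1$-Lipschitz function for $\omega$, then
$C_0u+\theta\in\PSH_{C_0}$.
\end{prop}

We first construct bump functions when the geometry is bounded.

\begin{lem}\label{lem:bump}
There are $\varepsilon,\delta\in(0,1)$ and $r_0>0$, depending only on $n$, with the following property. Let
$(X,\omega)$ be complete, of bounded geometry, with $\Ric\omega\ge-\varepsilon\omega$. For every $x\in X$ there is a
smooth $\omega$-psh function $v=v_x$ such that
\[
0\le v\le\delta,\qquad v(x)\ge\tfrac34\delta,\qquad v\le\tfrac14\delta\ \text{ outside }B(x,r_0).
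\]
\end{lem}

\begin{proof}
Let $\kappa=(4n)^{-1/2}$. By \eqref{eq:BG} we can fix $\varepsilon$ so that
$V(x,s)\lesssim e^{\kappa s}V(x,1)$ for all $s>0$. The numbers $\delta\in(0,1)$ and $r\ge1$ will be chosen at the end.
Take a smooth function $0\le\zeta\le1$, equal to $1$ on $B(x,r)$ and supported in $B(x,r+1)$. By Theorem
\ref{thm:CY} there is $v\in\B$ with $0\le v\le\delta$ and
\[
\omega':=\omega+dd^cv>0,\qquad(\omega')^n=e^{v-\delta\zeta}\omega^n .
\]
Applying the inequality $\lambda-1\ge\log\lambda$ to the eigenvalues, we get
\begin{equation}\label{eq:traces}
\tr_\omega\omega'-n\ge v-\delta\zeta,\qquad\tr_{\omega'}\omega-n\ge\delta\zeta-v .
\end{equation}
The first inequality reads $v-\Delta v\le\delta\zeta$, so $v\le\delta R\zeta$. By Lemma \ref{lem:R}\eqref{R2},
$v\le\delta/4$ outside $B(x,r_0)$, where $r_0=r+C$. It remains to show that $h:=1-v/\delta$ satisfies $h(x)\le1/4$.

\emph{Step 1: an integral estimate.} Primes will refer to $\omega'$. We have
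$\tr_{\omega'}\omega=n+\delta\Delta'h$, so \eqref{eq:traces} gives $\Delta'h\ge h-(1-\zeta)$. The function
$\eta=e^{-\kappa d(x,\cdot)}$ satisfies $|\nabla\eta|_{\omega'}^2\le\kappa^2\eta^2\tr_{\omega'}\omega$. As $\eta^2$ is
integrable and $h\in\B$, we may integrate by parts with respect to $(\omega')^n$:
\begin{align*}
\int\eta^2h\,\Delta'h
&=-\int\eta^2|\nabla h|_{\omega'}^2-2\int\eta h\langle\nabla\eta,\nabla h\rangle_{\omega'}\\
&\le\int h^2|\nabla\eta|_{\omega'}^2\le\kappa^2\int\eta^2h^2(n+\delta\Delta'h).
\end{align*}
Since $\frac12\le1-\kappa^2\delta h\le1$, it follows that
\[
\frac12\int\eta^2h^2-\int\eta^2(1-\zeta)\le\int\eta^2h(1-\kappa^2\delta h)\Delta'h\le\frac14\int\eta^2h^2 .
\]
The ratio $(\omega')^n/\omega^n$ lies between $1/e$ and $e$. Therefore, uniformly in $\delta$,
\begin{equation}\label{eq:mean}
\int\eta^2h^2\,\omega^n\lesssim\int_{X\setminus B(x,r)}\eta^2\,\omega^n\lesssim e^{-\kappa r}V(x,1).
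\end{equation}

\emph{Step 2: a pointwise estimate.} Let $A=24$ and $\lambda_1=1-\varepsilon/A$. For $0\le\lambda\le\lambda_1$, let
$w_\lambda\in\B$ solve
\[
\omega_\lambda:=\omega+dd^cw_\lambda>0,\qquad\omega_\lambda^n=e^{A(w_\lambda-\lambda v)}\omega^n .
\]
Then $w_0=0$. The point of this path is that it keeps a lower Ricci bound:
\[
\Ric\omega_\lambda=\Ric\omega-A(\omega_\lambda-\omega)+A\lambda(\omega'-\omega)\ge-A\omega_\lambda .
\]
So Lemma \ref{lem:R} applies to the metric $A\omega_\lambda$, whose resolvent we call $R_\lambda$. Differentiating the
equation once and twice in $\lambda$, and using Lemma \ref{lem:R}\eqref{R4}, we obtain
\[
\dot w_\lambda=R_\lambda v,\qquad
\ddot w_\lambda=-A\,R_\lambda\bigl(|dd^c\dot w_\lambda|^2_{A\omega_\lambda}\bigr)\ge-C\delta^2 .
\]
By Taylor's formula, $w_{\lambda_1}\ge R_0v-\delta/A-C\delta^2$. On the other hand,
\[
\bigl(\omega'+dd^c(w_{\lambda_1}-v)\bigr)^n=e^{A(w_{\lambda_1}-v-f)}(\omega')^n,\qquad
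f=\frac{(1-\varepsilon)v-\delta\zeta}A\le\frac\delta A,
\]
so $w_{\lambda_1}\le v+\delta/A$ by Theorem \ref{thm:CY}. These two bounds give
\[
h\le R_0h+\tfrac1{12}+C\delta .
\]
Choose $\delta$ with $C\delta\le1/12$. By \eqref{eq:mean} and Lemma \ref{lem:R}\eqref{R2} for the metric $A\omega$, we can
choose $r=r(n)$ with $R_0h(x)\le1/12$. Then $h(x)\le1/4$.
\end{proof}

\begin{lem}\label{lem:patch}
Let $(X,\omega)$ be complete, of bounded geometry, with $\Ric\omega\ge-\omega$. For every real $1$-Lipschitz function
$\theta$ there is a $C\omega$-psh function $\Psi$ with $|\Psi-\theta|\le C$.
\end{lem}

\begin{proof}
After replacing $\omega$ by $\omega/\varepsilon$ we may use Lemma \ref{lem:bump}. Let $K=2r_0+5$ and
$f_y=\theta(y)+Kv_y/\delta$, and put $\Psi_0(z)=\sup\{f_y(z):d(y,z)\le r_0\}$. Then
$\theta+3K/4\le\Psi_0\le\theta+r_0+K$. If $r_0<d(y,z)\le r_0+2$, then
\[
f_y(z)\le\theta(z)+r_0+2+K/4<\Psi_0(z).
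\]
So on each ball $B(z_0,1)$ the function $\Psi_0$ is the supremum of the fixed family $\{f_y:y\in B(z_0,r_0+1)\}$ of
$(K/\delta)\omega$-psh functions. We take for $\Psi$ its upper semicontinuous regularization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lip}]
We approximate $\omega$ by metrics of bounded geometry. The function $\psi=u-\log\MA(u)$ is psh, since
$dd^c\psi=\omega+\Ric\omega$. On the Euclidean ball $X_j=\{|z|<j\}$, the function $b_j=-(n+1)\log(j^2-|z|^2)$ is the
potential of a complete metric of bounded geometry, and $\MA(b_j)e^{-b_j}$ is constant. So Theorem \ref{thm:CY} gives
$u_j\in b_j+\B$ with
\[
\MA(u_j)=e^{u_j-\psi}.
\]
The metric $\omega_j=dd^cu_j$ on $X_j$ is complete, has bounded geometry and satisfies $\Ric\omega_j\ge-\omega_j$.

The function $g_j=u_j-u=\log(\omega_j^n/\omega^n)$ tends to $\infty$ at $\partial X_j$. At its minimum
$\omega_j\ge\omega$, so $g_j\ge0$. By the inequality of arithmetic and geometric means,
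\[
\Delta g_j\ge n(e^{g_j/n}-1)\ge g_j^2/(2n).
\]
Suppose that the $\omega$-ball $B(x,r)$, $r\ge1$, lies in $X_j$. We argue as in Yau's Schwarz lemma. At a maximum point of
$G=(r^2-d(x,\cdot)^2)^2g_j$ in this ball, the last inequality and the Laplacian comparison
$\Delta d(x,\cdot)^2\lesssim r$ give $G\lesssim r^3$. Hence $g_j(x)\lesssim1/r$. As $\omega$ is complete, $u_j\to u$ locally
uniformly.

Savin's small perturbation theorem \cite[Theorem 1.1]{Savin} says that solutions of a smooth elliptic equation which are
uniformly close enough to a fixed smooth solution, at which the equation is strictly elliptic, satisfy interior
$C^{2,\alpha}$ bounds. Since $u$ and $u_j$ solve the same equation, we conclude that $\omega_j\to\omega$ locally uniformly.

Assume $\theta(0)=0$. Let $\tau_k=(2k-d(0,\cdot))_+$ and $\theta_k=\max(-\tau_k,\min(\theta,\tau_k))$. This function is
$1$-Lipschitz, has compact support and equals $\theta$ on $B(0,k)$. It is $2$-Lipschitz for $\omega_j$ if $j=j(k)\ge k$ is
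large. By Lemma \ref{lem:patch} there is a psh function $f_k$ on $X_j$ with $|f_k-C_0u_j-\theta_k|\le C_0$. The upper
semicontinuous regularization of $\limsup_kf_k$ is psh on $\C^n$ and differs from $C_0u+\theta$ by at most $C_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:doubling}}\label{sec:doubling}

In this section $\varphi$ is a doubling weight. We denote by $B_t(x,r)$ and $R_t$ the balls and the resolvent of
$\omega_t$. For a finite measure $\mu$ we put $\mu R_t=\int R_t(y,\cdot)\,d\mu(y)$, and $\delta_x$ is the unit mass at $x$.

\subsection{Polynomial growth of the balls}\quad\par

The first lemma says that a Markov chain built from the fine metrics does not travel far in a coarse one, however many
steps it takes.

\begin{lem}\label{lem:chain}
There is $C_1\ge1$ such that, for all $t,s_1,\dots,s_k\ge1$ and $x\in\C^n$, the measure
$\mu=\delta_xR_{s_1}\cdots R_{s_k}$ satisfies
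\[
\int d_t(x,\cdot)\,d\mu\le C_1\Bigl(1+\frac{s_1+\dots+s_k}t\Bigr).
\]
\end{lem}

\begin{proof}
Let $a=C_0\Lambda$. By (D2) and Proposition \ref{prop:Lip},
\[
a\varphi/t-d_t(x,\cdot)=C_0(\Lambda\varphi/t-u_t)+\bigl(C_0u_t-d_t(x,\cdot)\bigr)\in\PSH_C .
\]
Thus there is $\Psi$ such that $|\Psi+d_t(x,\cdot)|\le C$ and $\Psi+a\varphi/t$ is psh. By (D2), for each $s\ge1$ there is
$g_s$ such that
\begin{equation}\label{eq:gs}
|g_s|\le\Lambda\quad\text{and}\quad\Lambda u_s-\varphi/s+g_s\ \text{ is psh}.
\end{equation}
Hence $\Psi+(as/t)g_s$ is $(a\Lambda s/t)\,\omega_s$-psh and bounded above. Lemma \ref{lem:R}\eqref{R3} gives
$R_s\Psi\ge\Psi-(n+2)a\Lambda s/t$. By iteration, $\int\Psi\,d\mu\ge\Psi(x)-C\sum_js_j/t$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:scales}
There are $C_2,D,L\ge1$ such that, for all $s,t\ge1$ and $x,y\in\C^n$:
\begin{enumerate}
\item\label{S1} $d_t(x,y)\le C_2(1+s/t)(1+d_s(x,y))$.
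\item\label{S2} If $d_s(x,y)\le2D$, then $d_{Ls}(x,y)\le D$.
\end{enumerate}
\end{lem}

\begin{proof}
If $d_s(x,y)\le1$, then by Lemma \ref{lem:R}\eqref{R1} the measures $\delta_xR_s$ and $\delta_yR_s$ dominate a common
measure of mass $c(1)$. Integrating $d_t(x,y)\le d_t(x,\cdot)+d_t(y,\cdot)$ against it, and using Lemma \ref{lem:chain}, we
get $d_t(x,y)\lesssim1+s/t$. Part \eqref{S1} follows by subdividing a minimizing geodesic of $\omega_s$.

For \eqref{S2} we use Doeblin's coupling argument. Let $D=8C_1$, assume $d_s(x,y)\le2D$, and put $t_k=2^ks$ and
$\mu_k^x=\delta_xR_{t_0}\cdots R_{t_{k-1}}$. By Lemma \ref{lem:chain},
\begin{equation}\label{eq:moment}
\int d_{t_k}(x,\cdot)\,d\mu_k^x\le2C_1,\qquad\int d_{t_k}(y,\cdot)\,d\mu_k^y\le2C_1 .
\end{equation}
Let $D'=D+2C_2(1+2D)$. By \eqref{eq:moment}, Markov's inequality and part \eqref{S1}, each of $\mu_k^x$ and $\mu_k^y$ has
mass at most $1/4$ outside $B_{t_k}(x,D')$.

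Let $\nu_k^+\le\mu_k^x$ and $\nu_k^-\le\mu_k^y$ be the positive and negative parts of $\mu_k^x-\mu_k^y$. They have the same
mass $a_k\le1$. Since
\[
\mu_{k+1}^x-\mu_{k+1}^y=\nu_k^+R_{t_k}-\nu_k^-R_{t_k},
\]
the sequence $a_k$ is non-increasing. If $a_k>1/2$, then both $\nu_k^+$ and $\nu_k^-$ give mass at least $1/4$ to
$B_{t_k}(x,D')$. By Lemma \ref{lem:R}\eqref{R1}, the measures $\nu_k^\pm R_{t_k}$ then dominate a common measure of mass
$c(D')/4$, so $a_{k+1}\le a_k-c(D')/4$.

It follows that $a_k\le1/2$ for $k=\lceil2/c(D')\rceil$. For this $k$, the measures $\mu_k^x$ and $\mu_k^y$ dominate a common
measure of mass $1/2$. Integrating the triangle inequality against it and using \eqref{eq:moment}, we get
$d_{t_k}(x,y)\le8C_1=D$. So \eqref{S2} holds with $L=2^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}\eqref{it:growth}]
Let $j\ge1$. If $d_s(x,y)\le2^jD$, we cut a minimizing geodesic into $2^{j-1}$ equal pieces, and Lemma
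\ref{lem:scales}\eqref{S2} gives $d_{Ls}(x,y)\le2^{j-1}D$. By induction,
\begin{equation}\label{eq:nested}
B_1(x,2^jD)\subset B_{L^j}(x,D)\qquad(j\ge0).
\end{equation}
On the other hand, $B_{Ls}(x,D)\subset B_s(x,C)$ by Lemma \ref{lem:scales}\eqref{S1}. By (D3), the density of $\omega_s^n$
is comparable to a constant on $B_s(x,C)$, so \eqref{eq:BG} gives $|B_{Ls}(x,D)|\lesssim|B_s(x,1)|$. Iterating,
\[
|B_1(x,2^jD)|\le|B_{L^j}(x,D)|\le C^j\,|B_1(x,1)|\qquad(j\ge1).\qedhere
\]
\end{proof}

\subsection{The Bergman kernel}\quad\par

From now on $u=u_1$, $\omega=\omega_1$ and $P=P_\varphi$. The next lemma uses a change of weight due to Berndtsson and
Charpentier \cite{BC}.

\begin{lem}\label{lem:Agmon}
There is $a>0$ such that, for every bounded real $a$-Lipschitz function $\theta$,
\begin{align}
\int|v|^2e^{\theta-\varphi}dV&\lesssim\int|\bar\partial v|_\omega^2\,e^{\theta-\varphi}dV
&&(v\in L^2_\varphi,\ Pv=0),\label{eq:dbar}\\
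\int|Pf|^2e^{\theta-\varphi}dV&\lesssim\int|f|^2e^{\theta-\varphi}dV&&(f\in L^2_\varphi).\label{eq:Pw}
\end{align}
\end{lem}

\begin{proof}
If $a\le1/(2\Lambda C_0)$, then (D2) and Proposition \ref{prop:Lip} give
\[
\varphi+\theta-\frac u{2\Lambda}=\Bigl(\varphi-\frac u\Lambda\Bigr)+\Bigl(\frac u{2\Lambda}+\theta\Bigr)\in\PSH_2 .
\]
So $\varphi+\theta$ differs by at most $2$ from a psh function $\psi$ with $dd^c\psi\ge\omega/(2\Lambda)$. By H\"ormander's
theorem \cite[Chapter VIII]{Demailly}, for every $\bar\partial$-closed $(0,1)$-form $g$ the equation $\bar\partial w=g$ has a
solution with $\int|w|^2e^{-\psi}dV\le2\Lambda\int|g|_\omega^2e^{-\psi}dV$, if the last integral is finite. The function
$ve^\theta$ is orthogonal to the entire functions in $L^2(e^{-\varphi-\theta}dV)$, so it is the solution of minimal norm in that
space for $g=\bar\partial(ve^\theta)$. Hence
\[
\int|v|^2e^{\theta-\varphi}dV\le2\Lambda e^4\int|\bar\partial v+v\,\bar\partial\theta|_\omega^2\,e^{\theta-\varphi}dV .
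\]
If $a$ is small, the term with $\bar\partial\theta$ is absorbed by the left side, and \eqref{eq:dbar} follows.

Now let $h=Pf$ and $v=e^\theta h-P(e^\theta h)$, so that $\bar\partial v=e^\theta h\,\bar\partial\theta$. By \eqref{eq:dbar}, with
$-\theta$ in place of $\theta$,
\[
\int|P(e^\theta h)|^2e^{-\theta-\varphi}dV\lesssim\int|h|^2e^{\theta-\varphi}dV=\int f\,\overline{P(e^\theta h)}\,e^{-\varphi}dV,
\]
and the Cauchy-Schwarz inequality gives \eqref{eq:Pw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}\eqref{it:kernel}]
If $h$ is entire, then $\log|h|-\varphi/2+g_1/2$ is $(\Lambda/2)\omega$-psh by \eqref{eq:gs}. So \eqref{eq:LS} and (D3) give
\begin{equation}\label{eq:submean}
|h(z)|e^{-\varphi(z)/2}\lesssim\frac1{|B(z,1)|}\int_{B(z,1)}|h|e^{-\varphi/2}\,dV .
\end{equation}
Let $f\in L^2_\varphi$ be supported in $B(w,1)$. Apply \eqref{eq:submean} to $Pf$, and then \eqref{eq:Pw} with
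$\theta=a\min(d(w,\cdot),d(w,z))$. We obtain
\[
|Pf(z)|e^{-\varphi(z)/2}\lesssim|B(z,1)|^{-1/2}e^{-a\,d(z,w)/2}\|f\|_{L^2_\varphi}.
\]
By duality,
\[
\int_{B(w,1)}|K_\varphi(\cdot,z)|^2e^{-\varphi}dV\lesssim|B(z,1)|^{-1}e^{\varphi(z)-a\,d(z,w)}.
\]
To finish, apply \eqref{eq:submean} to $K_\varphi(\cdot,z)$ at the point $w$.
\end{proof}

\subsection{The Bergman projection}\quad\par

\begin{proof}[Proof of Theorem \ref{thm:doubling}\eqref{it:proj}]
Here the constants may also depend on $A$. By part \eqref{it:growth}, for every $\epsilon>0$,
\begin{equation}\label{eq:vol}
\frac{|B(z,1)|}{|B(w,1)|}\lesssim(1+d(z,w))^N,\qquad\int e^{-\epsilon d(z,\cdot)}dV\le C_\epsilon|B(z,1)| .
\end{equation}
Together with part \eqref{it:kernel}, this gives
\[
|K_\varphi(z,w)|\,e^{-\frac{\varphi(z)+\varphi(w)}2}\,\frac{m(z)}{m(w)}\lesssim
\frac{e^{-c\,d(z,w)/2}}{\max(|B(z,1)|,|B(w,1)|)} .
\]
The integrals of the right side in $z$ and in $w$ are uniformly bounded. By Schur's test, $P$ is bounded on the space in the
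statement for every $1\le p\le\infty$. The same estimate shows that the integral defining $Pf$ converges locally uniformly, so
$Pf$ is entire.

It remains to check that $Pf=f$ if $f$ is entire and $fme^{-\varphi/2}\in L^p$. Put $r=d(0,\cdot)$. By \eqref{eq:submean} and
\eqref{eq:vol}, $|f|e^{-\varphi/2}$ grows at most like a power of $r$, and so $\int|f|^2e^{-ar-\varphi}dV<\infty$. Let
$\chi_j=\min(1,(j+1-r)_+)$ and $v_j=\chi_jf-P(\chi_jf)$. By \eqref{eq:dbar} with $\theta=-a\min(r,j+1)$,
\[
\int|v_j|^2e^{-ar-\varphi}dV\lesssim\int_{\{j\le r\le j+1\}}|f|^2e^{-ar-\varphi}dV\longrightarrow0 .
\]
Since $v_j\to f-Pf$ pointwise, we conclude that $Pf=f$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $\varphi\in\W_\ell$ and $s=n(\ell-1)/\ell$, so that $0\le s<n$ and $2\ell s=2n(\ell-1)$. The theorem is a
consequence of the following proposition.

\begin{prop}\label{prop:U}
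For every $t\ge1$ there is a smooth strictly psh function $U_t$ on $\C^n$ such that:
\begin{enumerate}
\item\label{U1} $|U_t-\varphi|\lesssim t$ and $\MA(U_t)\simeq(t+\varphi)^s$.
\item\label{U2} The metric $\omega_t=dd^cU_t/t$ is complete and $\Ric\omega_t\ge-\omega_t$.
\item\label{U3} $t+\varphi(z)\simeq t+\varphi(w)$ whenever $d_t(z,w)\le1$.
\end{enumerate}
\end{prop}

We postpone its proof and first deduce our main results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:U}, the functions $u_t=U_t/t$ satisfy (D1)--(D3) with a constant that depends only on $n$, $\ell$ and
$\Lambda$. So $\varphi$ is a doubling weight. If $d(z,w)\le2^jD$, then \eqref{eq:nested} and Proposition \ref{prop:U}\eqref{U3}
give
\[
1+\varphi(z)\le L^j+\varphi(z)\lesssim L^j+\varphi(w)\le L^j(1+\varphi(w)).
\]
By (W1), Theorem \ref{thm:doubling}\eqref{it:proj} therefore applies to $m(z)=(1+|z|)^\rho$.
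\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The dual of $L^p_{\varphi,\rho}$ is $L^{p'}_{\varphi,-\rho}$. Since we have estimated the modulus of the kernel, Fubini's theorem
shows that the adjoint of $P_\varphi$ is $P_\varphi$. So the first part follows from Theorem \ref{thm:main}.

For the second part we follow the dilation argument of \cite[Section 4]{CFP}. The space $F^2_{\alpha\varphi}$ is the orthogonal sum
of the spaces of homogeneous polynomials. By scaling, $K_{\alpha\varphi}=\sum_k\alpha^{(k+n)/\ell}H_k$, where $H_k(z,w)$ is
independent of $\alpha$ and homogeneous of degree $k$ in $\bar w$. If $\delta^\ell=\alpha/(2\alpha-\beta)$, then
$K_{\alpha\varphi}(z,\delta w)=\delta^{-n}K_{\kappa\varphi}(z,w)$. Hence $P_{\alpha\varphi}=P_{\kappa\varphi}T$, where
\[
Tf(z)=\delta^nf(\delta z)\,e^{-\frac\beta2\varphi(\delta z)}e^{\frac\kappa2\varphi(z)} .
\]
The operator $T$ is an isomorphism from $L^p_{\beta\varphi,\rho}$ onto $L^p_{\kappa\varphi,\rho}$, and Theorem \ref{thm:main} applies
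to $\kappa\varphi\in\W_\ell$.
\end{proof}

To prove Proposition \ref{prop:U} we need a quantitative form of Richberg's smoothing. This is the only place where (W3) is used.

\begin{lem}\label{lem:smooth}
There is a smooth psh function $\tilde\varphi\ge0$ with $|\tilde\varphi-\varphi|\lesssim1$ whose derivatives of order at most two
have polynomial growth.
\end{lem}

\begin{proof}
The function $\varphi_0=\varphi-\log(1+\varphi)$ is non-negative, psh and satisfies (W3). If $\eta=\ell\log(1+|z|^2)$, then
$|\varphi_0+\eta-\varphi|\lesssim1$ by (W1). Take a smooth $\chi:\R\to[-1,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $-1$
outside $(-\frac34,\frac34)$. For $k\ge0$, on the shell $A_k=\{\,||z|^2-k|<1\}$ put
\[
f_k=\varphi_0*\gamma_k+\eta+\epsilon_k\chi(|z|^2-k),\qquad\epsilon_k=c(1+k)^{-3}.
\]
Here $\gamma_k$ is a radial mollifier such that $0\le\varphi_0*\gamma_k-\varphi_0\le\epsilon_k/4$ on $A_k$. By (W3), its radius can be
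taken to be a fixed negative power of $2+k$. Since $dd^c\eta\ge(1+|z|^2)^{-2}dd^c|z|^2$, the functions $f_k$ are psh if $c$ is small.

Where $||z|^2-k|\ge3/4$ we have $f_k+\epsilon_k/4<\varphi_0+\eta$, and where $||z|^2-j|\le1/2$ we have
$f_j-\epsilon_j/4>\varphi_0+\eta$. So the regularized maximum of the functions $f_k$, with parameters $\epsilon_k/4$, is smooth and psh
on $\C^n$; see \cite[Chapter I, 5.18--5.19]{Demailly}. It lies between $\varphi_0+\eta$ and $\varphi_0+\eta+2c$, and its derivatives of
order at most two on $A_k$ are bounded by a fixed power of $2+k$.
\end{proof}

We will use (W2) in the following form, which follows from the comparison principle (see \cite{EGZ}). Let $U$ be smooth and psh, and
let $\frac12\le\lambda\le2$. Then
\begin{align}
\MA(U)(z)&\gtrsim|z|^{2\ell s}&&\text{if $U-\lambda\varphi$ has a local minimum at $z$},\label{eq:vmin}\\
\MA(U)(z)&\lesssim(1+|z|)^{2\ell s}&&\text{if $U-\lambda\varphi$ has a local maximum at $z$}.\label{eq:vmax}
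\end{align}

\begin{proof}[Proof of Proposition \ref{prop:U}]
Fix $t\ge1$. Let $b=A(1+|z|^2)^\ell$, where $A\simeq1$ is so large that $b\ge2\max(\varphi,\tilde\varphi)$. The metric $dd^cb$ is
complete and has bounded geometry, as one sees by rescaling the Euclidean balls of center $z$ and radius $\frac12(1+|z|)^{1-\ell}$.

For $k\ge1$, let $\varphi_k$ be the regularized maximum of $\tilde\varphi$ and $b-k$, with parameter $1$. It equals $b-k$ outside a compact
set, and it equals $\tilde\varphi$ on any given compact set when $k$ is large. Uniformly in $k$, we have
$1+\varphi_k\simeq(1+|z|)^{2\ell}$, and the derivatives of $\varphi_k$ of order at most two have polynomial growth. Since $0\le s<n$, the
function
\[
\psi_k=\varphi_k-st\log(nt+\varphi_k)
\]
is a convex increasing function of $\varphi_k$, so it is psh. Moreover, $\psi_k-b+t\log\MA(b)\in\B$. By Theorem \ref{thm:CY} there is
$W_k\in b+\B$ with
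\begin{equation}\label{eq:Wk}
\MA(W_k)=e^{(W_k-\psi_k)/t}=e^{(W_k-\varphi_k)/t}(nt+\varphi_k)^s .
\end{equation}
The metric $dd^cW_k/t$ is complete, and its Ricci form is at least $-dd^cW_k/t$.

\emph{Step 1: the lower bound.} Let $r=t^{1/(2\ell)}$ and
\[
q=t\log(1+|z|^2/r^2)+2^{\ell+1}At,\qquad\Phi=\max(\varphi,\,b-k,\,q).
\]
If $\Phi(z)=q(z)$, then $|z|\lesssim r$ by (W1), so $q(z)\simeq t$ and
\[
\MA(q)(z)\simeq(t/r^2)^n=t^s\simeq(nt+\varphi_k(z))^s .
\]
In particular $|\Phi-\varphi_k|\lesssim t$ everywhere. If $\Phi(z)\ne q(z)$, then $|z|>r$, so
$\MA(b)(z)\simeq|z|^{2\ell s}\simeq(nt+\varphi_k(z))^s$.

For $\frac12\le\lambda<1$, the function $W_k-\lambda\Phi$ tends to $\infty$ and so has a minimum, at some point $z$. Let $G$ be $q$ if
$\Phi(z)=q(z)$, and otherwise one of $\varphi$, $b-k$ with $G(z)=\Phi(z)$. Then $W_k-\lambda G$ also has a minimum at $z$. The preceding
estimates and \eqref{eq:vmin} show that in all cases $\MA(W_k)(z)\gtrsim(nt+\varphi_k(z))^s$. By \eqref{eq:Wk},
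$W_k(z)\ge\varphi_k(z)-Ct\ge\lambda\Phi(z)-C't$. Thus $W_k\ge\lambda\Phi-C't$ everywhere, and letting $\lambda\to1$ we get
\begin{equation}\label{eq:lower}
W_k\ge\varphi_k-Ct .
\end{equation}

\emph{Step 2: compactness.} Let $\Delta_0=\sum_j\partial_j\bar\partial_j$ and $S=\Delta_0W_k$. The inequality of Aubin and Yau \cite{Yau},
for the flat background metric, reads
\[
\tr_{dd^cW_k}dd^c\log S\ge\frac{\Delta_0\log\MA(W_k)}S=\frac1t\Bigl(1-\frac{\Delta_0\psi_k}S\Bigr).
\]
Let $0<\epsilon\le1/(2nt)$. As $S$ has polynomial growth, $\log S-\epsilon W_k$ attains a maximum. At that point the left side is at most
$n\epsilon$, so $S\le2\Delta_0\psi_k$. Now $\Delta_0\psi_k$ has polynomial growth uniformly in $k$, whereas $W_k\ge c|z|^{2\ell}-Ct$ by
\eqref{eq:lower}. Therefore
\[
\log S\le\epsilon W_k+E_\epsilon\quad\text{on }\C^n,
\]
where $E_\epsilon$ depends on $\epsilon$, $t$ and $\varphi$, but not on $k$. By \eqref{eq:Wk}, $W_k-\varphi_k\le nt\log S$, and so
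\begin{equation}\label{eq:upper}
(1-nt\epsilon)W_k\le\varphi_k+ntE_\epsilon .
\end{equation}
Thus $W_k$, $\Delta_0W_k$ and $\log\MA(W_k)$ are locally bounded, uniformly in $k$. By the complex Evans-Krylov estimate (see \cite{Wang}) and
the Schauder estimates, a subsequence of $W_k$ converges in $C^\infty_{\rm loc}$ to a strictly psh function $U=U_t$ with
\begin{equation}\label{eq:U}
\MA(U)=e^{(U-\tilde\varphi)/t}(nt+\tilde\varphi)^s,\qquad U\ge\varphi-Ct,\qquad\Ric\omega_t\ge-\omega_t .
\end{equation}

\emph{Step 3: the upper bound.} Let $1<\lambda\le2$. Since $\epsilon$ in \eqref{eq:upper} is arbitrarily small, $U-\lambda\varphi$ tends to
$-\infty$ at infinity. At its maximum, \eqref{eq:vmax} and \eqref{eq:U} give $U\le\tilde\varphi+Ct\le\lambda\varphi+C't$. Letting $\lambda\to1$
we obtain $U\le\varphi+C't$ on $\C^n$. With \eqref{eq:U}, this proves part \eqref{U1}.

\emph{Step 4: completeness.} By \eqref{eq:lower} and part \eqref{U1}, we can fix a constant $C$ such that $h_k:=W_k/t+C\ge1$ and
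$h:=U/t+C\simeq1+\varphi/t$. The Laplacian of $h_k$ in the complete metric $dd^cW_k/t$ equals $n$, so $h_k+n\tau$ is a positive solution of the
heat equation. By \eqref{eq:LY} with $\tau=1$, $|\nabla\log h_k|\lesssim1$. In the limit, $|\nabla\log h|\lesssim1$ for $\omega_t$. This proves part
\eqref{U3}. As $h$ tends to $\infty$ at infinity, it also shows that $\omega_t$ is complete, which finishes part \eqref{U2}.
\end{proof}

We end with two families of examples.

\begin{rem}\label{rem:examples}
\emph{(a)} Let $n=2$ and $T=\operatorname{diag}(a,1/a)$, with $a>1$ close to $1$. Let $g$ be a smooth function of small $C^2$-norm, supported in
the open unit ball and equal to $|Tz|^2-|z|^2$ for $|z|\le1/2$. Put
\[
g_k(z)=\sum_{j=0}^{k-1}16^{-j}g(4^jT^jz),\qquad\varphi(z)=|z|^2+\sum_{k\ge1}r_k^2\,g_k\Bigl(\frac{z-z_k}{r_k}\Bigr),
\]
where $r_k=16^k$ and $|z_k|=2r_k$. Near each point, $|z|^2+g_k$ equals $16^{-j}(|\cdot|^2+g)(4^jT^jz)$ for some $j$. Since $\det T=1$, we have
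$\MA(\varphi)\simeq1$, and $\varphi\in\W_1$. On the Euclidean ball of center $z_k$ and radius $(4/a)^k$, the Levi matrix of $\varphi$ is
$\operatorname{diag}(a^{2k},a^{-2k})$. A bounded perturbation changes its smoothed average over this ball by $O(16^{-k}a^{2k})$. So no bounded
perturbation of $\varphi$ has comparable eigenvalues.

\emph{(b)} Let $f$ be any measurable function on $\mathbb{CP}^{n-1}$ with $f\simeq1$. By Ko{\l}odziej's theorem \cite{Kolodziej} there is a H\"older
continuous potential $v$ for the Fubini-Study class whose Monge-Amp\`ere density is a multiple of $f$. Then $\varphi(z)=|z|^{2\ell}e^{\ell v([z])}$
belongs to $\W_\ell$, and both parts of Corollary \ref{cor:main} apply to it. Constant functions $f$ give the weights of \cite{CFP}.
\end{rem}

\end{document}
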